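# A short proof of the Bogomolov–Miyaoka–Yau inequality for logarithmic orbifold Euler numbers

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Let $X$ be a normal complex projective surface and $D=\sum a_iD_i$ a $\mathbb Q$-divisor with $0\le a_i\le 1$. Let $\Sigma$ be the finite set where $X$ or $\operatorname{Supp}D$ is singular. In [La2] Langer attached a number $e_{\rm orb}(x;X,D)$ to each $x\in\Sigma$ (the definition is recalled in 2.1) and set

$$e_{\rm orb}(X,D)=e_{\rm top}(X-\Sigma-\operatorname{Supp}D)+\sum_i(1-a_i)\,e_{\rm top}(D_i-\Sigma)+\sum_{x\in\Sigma}e_{\rm orb}(x;X,D).$$

The purpose of this paper is to give a short proof of his main theorem, in its sharper form ([La2], Theorem 0.1 and Corollary 5.2).

**Theorem 0.1.** *Let $(X,D)$ be log canonical with $K_X+D$ pseudoeffective, and let $N$ be the negative part of the Zariski decomposition of $K_X+D$. Then*

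$$3e_{\rm orb}(X,D)+\tfrac14N^2\ge (K_X+D)^2 .$$

*In particular, if some multiple of $K_X+D$ is effective then $3e_{\rm orb}(X,D)\ge (K_X+D)^2$, and equality forces $K_X+D$ to be nef.*

For coefficients $1-\frac1m$ and $1$, inequalities of this kind were obtained in [Mi1], [Mi2], [KNS], [Me] and [La1]. For arbitrary coefficients the argument of [La2] has two ingredients. One is the theory of Chern classes of reflexive sheaves on normal surfaces, with their behaviour under finite maps and the version of Miyaoka's argument given in [La1]. (This theory begins with Wahl [Wa]; see [La3] for its present state.) The other is a Bogomolov–Sommese type theorem on finite covers of $(X,D)$, deduced from an extension theorem for forms ([La2], Theorem 4.9).

The published proof of that extension theorem has a gap ([GKK], Remark 1.3). The later vanishing theorem of Graf [Gr1] uses the minimal model program and concerns subsheaves on $X$ itself. The extension theorem of Núñez [Nu] allows covers, but it concerns klt pairs with coefficients $1-\frac1m$. We do not know of a published replacement in the generality needed for Theorem 0.1.

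We dispense with both ingredients. The first is replaced by one Riemann–Roch estimate, used twice (Proposition 2.3). The second is replaced by a maximum principle on the exceptional curves (Proposition 3.2). Neither the minimal model program nor the classification of log canonical singularities is used. Nor do we assume Bogomolov's instability theorem or any case of the Bogomolov–Miyaoka–Yau inequality.

The overall plan is due to Bogomolov [Bo] and Miyaoka [Mi1], [Mi2]: produce a symmetric differential by Riemann–Roch, factor it on a cover, and contradict the vanishing theorem. Lemma 4.1 is a direct version of an inequality familiar from the theory of Wahl and Langer. Combining residues with the negativity of exceptional curves is also a known device; see [La2], Proposition 7.4, [Gr1] and [Gr2]. The main new step is to test a line subbundle against a single well chosen exceptional cycle, in place of the sequence of contractions in [Gr2]. Step 3 of that argument was suggested by the tangency formula for foliations (see [Br], Chapter 2).

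Section 1 collects the classical results that we need. In Section 2 we relate $e_{\rm orb}$ to sections of symmetric powers. Section 3 contains the vanishing theorem, and Section 4 the proof of Theorem 0.1.

*Notation.* As usual, log canonicity includes the condition that $K_X+D$ is $\mathbb Q$-Cartier. For surfaces this also follows from the numerical definition (see [KM], Section 4.1). We often use the same letter for a divisor and its pull back.

A reduced compact curve on a smooth surface is *negative definite* if the intersection matrix of its components is. The *negativity lemma* says that a $\mathbb Q$-divisor supported on such a curve, and of degree $\le0$ on all its components, is effective.

## 1. Preliminaries

Besides Riemann–Roch, Serre duality, Kodaira vanishing and the Hodge index theorem, we use the following classical facts.

**Theorem 1.1.** *Let $V$ be a smooth projective surface.*

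1. (Kawamata; [KMM], Theorem 1-1-1) *A $\mathbb Q$-divisor on $V$ with simple normal crossing support becomes integral on some smooth finite cover of $V$.*
2. (Zariski, Fujita [Fu]) *A pseudoeffective $\mathbb Q$-divisor on $V$ is uniquely a sum $P+N$ of $\mathbb Q$-divisors such that $P$ is nef, $N$ is effective with negative definite support, and $PN=0$.*
3. (Bogomolov, Sommese; [EV], Corollary 6.9) *If $\Lambda$ is a simple normal crossing divisor on $V$ then $\Omega_V(\log\Lambda)$ contains no big line bundle.*

The next lemma is the well known rationality of log terminal surface singularities (cf. [Ar] and [KM], Section 4.1). We prove it in the form in which it is needed.

**Lemma 1.2.** *Let $S=\bigcup S_j$ be a negative definite curve on a smooth projective surface with canonical divisor $K$. Assume that there is a $\mathbb Q$-divisor $B=\sum b_jS_j$ with $b_j<1$ and $(K+B)S_j\le 0$ for all $j$. Let $S'$ be a union of components of $S$. Then every line bundle of degree $0$ on all components of $S'$ is trivial on an analytic neighbourhood of $S'$.*

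*Proof.* We claim that $H^1(\mathcal O_G)=0$ for all effective divisors $G$ supported on $S$. By the theorem on formal functions, this says that the analytic contraction of $S$ has rational singularities.

Blowing down a $(-1)$-curve of $S$ preserves the assumptions and does not change the contraction. So in proving the claim we may assume that $KS_j\ge0$ for all $j$. Then $B\ge0$ by the negativity lemma. Hence for $G\neq0$ the positive part $G^+$ of $G-B$ has the same support as $G$, and

$$(K+G)G^+\le (G-B)G^+\le (G^+)^2<0 .$$

Thus $(K+G)S_j<0$ for some component $S_j$ of $G$. The kernel of $\mathcal O_G\to\mathcal O_{G-S_j}$ is $\mathcal O_{S_j}(S_j-G)$, and its $H^1$ is dual to $H^0(\mathcal O_{S_j}(K+G))=0$. The claim follows by induction on $G$.

In particular, the contraction of $S'$ has rational singularities. So $S'$ has a neighbourhood which retracts onto it and has $H^1(\mathcal O)=0$. The exponential sequence now gives the assertion, Q.E.D.

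## 2. Orbifold Euler numbers and symmetric powers

In this section we recall the definition of the local orbifold Euler numbers and turn it into a lower bound for a number of sections. From now on $(X,D)$ is as in Theorem 0.1.

**2.1.** Let $f\colon\tilde X\to X$ be a log resolution which is an isomorphism over $X-\Sigma$ and for which $E=f^{-1}(\Sigma)_{\rm red}$ is a divisor. The strict transforms $\tilde D_i$ are then smooth and disjoint. Set $\Lambda=E+\sum\tilde D_i$ and $L=f^*(K_X+D)$. Log canonicity means that

$$K_{\tilde X}+E+\sum a_i\tilde D_i=L+A,\qquad A\ge0,\quad \operatorname{Supp}A\subset E. \tag{2.1.1}$$

Let $\tilde\pi\colon\tilde Y\to\tilde X$ be a smooth finite cover, of degree $d$, on which $\sum a_i\tilde D_i$ becomes integral. The Stein factorization of $f\tilde\pi$ gives a square

$$\begin{array}{ccc}\tilde Y&\xrightarrow{\ g\ }&Y\\ {\scriptstyle\tilde\pi}\downarrow&&\downarrow{\scriptstyle\pi}\\ \tilde X&\xrightarrow{\ f\ }&X.\end{array}$$

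The surface $Y$ is normal and projective, and $g$ identifies $U=\tilde Y-\tilde\pi^{-1}(E)$ with $Y-\pi^{-1}(\Sigma)$.

Set $\Theta=\sum(1-a_i)\tilde D_i$. The rank $2$ bundle $\mathcal F$ of logarithmic forms along $E+\sum a_i\tilde D_i$ is given by the sequence

$$0\to\mathcal F\to\tilde\pi^*\Omega_{\tilde X}(\log\Lambda)\to\mathcal O_{\tilde\pi^*\Theta}\to0, \tag{2.1.2}$$

where the last map is induced by the residues along the $\tilde D_i$. Equivalently, $\mathcal F$ is generated by $\tilde\pi^*\Omega_{\tilde X}(\log E)$ and the forms $\tilde\pi^*(dz)/t$, where $z$ and $t$ are local equations of $\tilde D_i$ and $a_i\tilde\pi^*\tilde D_i$. Put

$$\mathcal W_n=S^{2n}\mathcal F\otimes(\det\mathcal F)^{-n}.$$

This is a self-dual bundle of rank $2n+1$ with trivial determinant.

For $y\in\pi^{-1}(\Sigma)$ and a vector bundle $\mathcal G$ on $\tilde Y$ let

$$\chi(y,\mathcal G)=\dim\big((g_*\mathcal G)^{**}/g_*\mathcal G\big)_y+\dim (R^1g_*\mathcal G)_y .$$

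This number depends only on the restriction of $\mathcal G$ to an analytic neighbourhood of $g^{-1}(y)$. Let $c_1(y,\mathcal F)$ be the $\mathbb Q$-divisor supported on $g^{-1}(y)$ which has the same degree as $\mathcal F$ on each component of $g^{-1}(y)$. By definition ([La2], Definitions 1.3 and 3.1),

$$e_{\rm orb}(x;X,D)=-\frac1d\sum_{\pi(y)=x}\left(\frac14c_1(y,\mathcal F)^2+\frac34\liminf_{n\to\infty}\frac{\chi(y,\mathcal W_n)}{n^3}\right).$$

Our proof works for every choice of $f$ and $\tilde\pi$ as above, so we never need to compare two choices.

Let $L=P+N$ be the Zariski decomposition on $\tilde X$; it is the pull back of that of $K_X+D$. Set

$$\Delta=4e_{\rm orb}(X,D)-L^2 .$$

Since $L^2=P^2+N^2$, the inequality of Theorem 0.1 is equivalent to

$$\Delta\ge\tfrac13P^2. \tag{2.1.3}$$

We call a $\mathbb Q$-divisor on $\tilde X$ *trivial near $E$* if some positive multiple of it defines a line bundle which is trivial on an analytic neighbourhood of $E$. Pull backs of $\mathbb Q$-Cartier divisors on $X$ have this property.

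**Lemma 2.2.** *The curve $\operatorname{Supp}(N+A)$ satisfies the assumptions of Lemma 1.2, and $P$ is trivial near $E$.*

*Proof.* Let $E_j$ be a component of $E$, so that $PE_j+NE_j=0$. If $E_j\subset\operatorname{Supp}N$ then $PE_j=0$. Otherwise both terms are nonnegative. So both vanish in either case. It follows that each connected component of $E$ is contained in $\operatorname{Supp}N$ or disjoint from it. Hence $S=\operatorname{Supp}(N+A)$ is negative definite.

By (2.1.1),

$$P=K_{\tilde X}+\Big(E+\sum a_i\tilde D_i-A-N\Big),$$

and $P$ has degree $0$ on the components of $S$. The part $B$ of the bracket supported on $S$ has coefficients $<1$, and the rest of the bracket is effective. This proves the first assertion.

Now $P$ is trivial near the connected components of $E$ contained in $\operatorname{Supp}N$, by Lemma 1.2. Near the remaining ones $P=L$, Q.E.D.

**Proposition 2.3.** *Let $B$ be a $\mathbb Q$-divisor on $\tilde X$ which is trivial near $E$. Then, as $n\to\infty$ through sufficiently divisible integers,*

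$$h^0\big(U,\mathcal W_n(nB)\big)+h^0\big(U,\mathcal W_n(K_{\tilde Y}-nB)\big)\ \ge\ d\Big(B^2-\frac\Delta3\Big)n^3-o(n^3).$$

*Proof.* By (2.1.2), the total Chern class of $\mathcal F$ is the pull back of $c(\Omega_{\tilde X}(\log\Lambda))\cdot(1-\Theta)$. Thus $c_1(\mathcal F)=\tilde\pi^*(L+A)$ and

$$\frac{c_2(\mathcal F)}d=e_{\rm top}(\tilde X-\Lambda)-(K_{\tilde X}+\Lambda)\Theta=e_{\rm top}(X-\Sigma-\operatorname{Supp}D)+\sum(1-a_i)\,e_{\rm top}(D_i-\Sigma).$$

We also have $\sum_yc_1(y,\mathcal F)=\tilde\pi^*A$ and $LA=0$. So, with $\lambda=\sum_y\liminf\chi(y,\mathcal W_n)/n^3$, the definition of $e_{\rm orb}$ reads

$$d\Delta=4c_2(\mathcal F)-c_1(\mathcal F)^2-3\lambda .$$

If $\xi_1,\xi_2$ are the Chern roots of $\mathcal F$, then those of $\mathcal W_n$ are $j(\xi_1-\xi_2)$ with $|j|\le n$. Riemann–Roch on $\tilde Y$ therefore gives

$$\chi(\tilde Y,\mathcal W_n(nB))=\Big(dB^2-\frac{4c_2(\mathcal F)-c_1(\mathcal F)^2}3\Big)n^3+O(n^2).$$

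Let $\mathcal E_n=(g_*\mathcal W_n(nB))^{**}$. By the Leray spectral sequence and the triviality of $nB$ near $E$,

$$\chi(Y,\mathcal E_n)=\chi(\tilde Y,\mathcal W_n(nB))+\sum_y\chi(y,\mathcal W_n)\ \ge\ d\Big(B^2-\frac\Delta3\Big)n^3-o(n^3).$$

Finally, $\chi\le h^0+h^2$. As $\mathcal E_n$ and $\omega_Y$ are reflexive, $H^0(Y,\mathcal E_n)$ and $H^2(Y,\mathcal E_n)^*=\operatorname{Hom}(\mathcal E_n,\omega_Y)$ can be computed on $U$. They are the two spaces in the statement, Q.E.D.

## 3. A vanishing theorem for log canonical pairs

In this section we show that a line subbundle of a pull back of $\mathcal F$ cannot become big when the exceptional curves are contracted.

**Definition 3.1.** A *flag* consists of a generically finite surjective morphism $p\colon V\to\tilde Y$ from a smooth projective surface, together with an exact sequence of vector bundles

$$0\to\mathcal O_V(M)\to p^*\mathcal F\to\mathcal O_V(Q)\to0 .$$

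Given a flag, we write $h=\tilde\pi p$. An irreducible curve on $V$ is *exceptional* if $fh$ maps it to a point. The union of these curves is negative definite, because it is contracted by the birational part of the Stein factorization of $fh$. We denote its complement by $V^\circ$. Note that $p(V^\circ)\subset U$.

For a $\mathbb Q$-divisor $G$ on $V$, let $\overline G$ be the unique $\mathbb Q$-divisor which agrees with $G$ on $V^\circ$ and has degree $0$ on all exceptional curves. The negativity lemma shows that

$$G|_{V^\circ}\ge0\quad\Longrightarrow\quad\overline G\ge0. \tag{3.1.1}$$

To each flag we attach the divisor $R=\overline Q-\overline M$. Since $M+Q\equiv h^*(L+A)$, we have

$$L-R\equiv2\overline M. \tag{3.1.2}$$

**Proposition 3.2.** *For every flag, $M\ge\overline M$.*

*Proof.* Suppose not. Choose an exceptional $\mathbb Q$-divisor $G$ of negative degree on every exceptional curve. All exceptional curves appear in $G$ with positive coefficient. Let $t>0$ be the least number such that $J=M-\overline M+tG$ is effective. Then some exceptional curve $C$ does not appear in $J$.

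For an exceptional divisor $Z$ we have $MZ=JZ-tGZ$. Hence:

$(*)$ *If $Z\ne0$ is effective and exceptional, and $ZC'\ge0$ for all irreducible curves $C'\ne C$, then $MZ>0$.*

We shall construct such a $Z$ with $(M+Q)Z\le0$ and $QZ\ge0$, which is a contradiction.

*Step 1: the curve $C$.* Taking $Z=C$ in $(*)$ gives $MC>0$. So $p^*\mathcal F|_C$ is not trivial, and $p$ does not contract $C$. Thus $h$ maps $C$ onto a component $E_0$ of $E$.

The residue along $E_0$ induces a map $\rho\colon p^*\mathcal F|_C\to\mathcal O_C$. It is surjective because $\mathcal F\supset\tilde\pi^*\Omega_{\tilde X}(\log E)$. It kills $\mathcal O_C(M)$ because $MC>0$. Therefore $\rho$ induces an isomorphism

$$\mathcal O_C(Q)\simeq\mathcal O_C. \tag{3.2.1}$$

*Step 2: the cycle $Z$.* Let $S$ be the union of the components of $A$ other than $E_0$. Let $S_C$ be the union of those connected components of $h^{-1}(S)$ which meet $C$. By the negativity lemma there is an integral divisor

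$$Z=mC+Z',\qquad m>0,\quad Z'\ge0,\quad \operatorname{Supp}Z'\subset S_C,$$

of degree $0$ on all components of $S_C$. (If $S_C$ is empty, take $Z=C$.) It has degree $0$ on all components of $h^{-1}(S)$, and it satisfies the assumptions of $(*)$.

The divisor $\Gamma=h_*Z$ is effective, is supported on $E_0\cup S$, and contains $E_0$. By the projection formula it has degree $0$ on the components of $S$. Since $A\ge0$, there is a number $c\ge0$ such that $A-c\Gamma$ is supported on $S$. Hence

$$(M+Q)Z=(L+A)\Gamma=c\,\Gamma^2\le0 .$$

*Step 3: $QZ\ge0$.* By Lemmas 1.2 and 2.2, on a neighbourhood of $S$ there is a holomorphic function $z$ with divisor $\Gamma$. The form $dz/z$ is a section of $\Omega_{\tilde X}(\log E)$ whose residue along $E_0$ is a nonzero constant.

Let $\sigma$ be the image of $h^*(dz/z)$ in $\mathcal O_V(Q)$, considered on a small neighbourhood of $S_C$. By (3.2.1), $\sigma$ has no zeros on $C$. As every connected component of $S_C$ meets $C$, the zeros of $\sigma$ form an effective divisor $T$, and $T$ is disjoint from $C$.

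Let $T_0$ be a component of $T$. If $T_0\subset S_C$, then $T_0Z'=T_0Z-mT_0C=0$. Otherwise $T_0$ is not a component of $Z'$, so $T_0Z'\ge0$. Since $QC=0$ by (3.2.1), we get $QZ=QZ'=TZ'\ge0$, Q.E.D.

**Corollary 3.3.** *For every flag, $L-R$ is not big.*

*Proof.* Otherwise $M$ is big, by (3.1.2) and Proposition 3.2. Blow up $V$ so that $h^{-1}(\Lambda)$ has simple normal crossings, and pull back $M$. The inclusions

$$\mathcal O_V(M)\subset h^*\Omega_{\tilde X}(\log\Lambda)\subset\Omega_V(\log h^{-1}(\Lambda))$$

then contradict Theorem 1.1 (3), Q.E.D.

## 4. The inequality

We now use Proposition 2.3 twice. With a large twist it bounds $R^2$ from below for every flag. With a small twist it produces a flag for which $R$ has small degree.

In this section intersection numbers on a generically finite cover of $\tilde X$ are divided by the degree of the cover, so that they are unchanged by pull back.

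**Lemma 4.1.** *For every flag, $R^2\ge-\Delta$.*

*Proof.* Let $k=\deg p$, and let $H$ be the pull back of an ample Cartier divisor on $X$. On $V$ it is nef and big, and it has degree $0$ exactly on the exceptional curves. After replacing $H$ by a multiple, we may assume that:

(a) $H+R$ and $H-R$ are nef, and $H^2>|RH|$;

(b) $H^0(V,H)$ contains $k$ sections which are linearly independent over $\mathbb C(\tilde Y)$.

For (a), note that $mH\pm R$ is big for some $m$. It is therefore negative on only finitely many curves. None of these is exceptional, so it suffices to increase $m$. For (b), take a basis of $\mathbb C(V)$ over $\mathbb C(\tilde Y)$ and clear its poles by a section of a multiple of $H$; this is possible because $H$ is big.

The bundle $p^*\mathcal W_n$ has a filtration with quotients $\mathcal O_V(j(Q-M))$, $|j|\le n$. By (a), for large $n$ all the divisors $j(Q-M)+p^*K_{\tilde Y}-nH$ have negative intersection with $H$. So they have no sections on $V^\circ$, and

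$$h^0(U,\mathcal W_n(K_{\tilde Y}-nH))=0 .$$

Put $B_j=jR+(n+1)H$. Multiplying by the sections in (b), and then using the filtration and (3.1.1), we obtain

$$k\,h^0(U,\mathcal W_n(nH))\le h^0\big(V^\circ,p^*\mathcal W_n((n+1)H)\big)\le\sum_{|j|\le n}h^0(V,\lfloor B_j\rfloor).$$

The $B_j$ are nef by (a), and their fractional parts $\{jR\}$ range over a fixed finite set. Fix an effective divisor $T$ such that $T-K_V-\{jR\}$ is ample for all $j$. By Kodaira vanishing and Riemann–Roch,

$$h^0(V,\lfloor B_j\rfloor)\le h^0(V,\lfloor B_j\rfloor+T)=\chi(V,\lfloor B_j\rfloor+T)=\frac{kd}2B_j^2+O(n),$$

uniformly for $|j|\le n$. Summing over $j$ gives

$$h^0(U,\mathcal W_n(nH))\le d\Big(H^2+\frac{R^2}3\Big)n^3+O(n^2).$$

Comparison with Proposition 2.3 for $B=H$ yields $-\Delta\le R^2$, Q.E.D.

**Lemma 4.2.** *Let $B$ be a nef $\mathbb Q$-divisor on $\tilde X$, trivial near $E$, with $B^2>0$ and $3B^2>\Delta$. Then there is a flag with $RB\le B^2$.*

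*Proof.* By Proposition 2.3, for large divisible $n$ there is a nonzero section $s\in H^0(U,\mathcal W_n(G))$, where $G=nB$ or $G=K_{\tilde Y}-nB$. In both cases $GB\le nB^2$ if $n$ is large.

At the generic point of $\tilde Y$ the section $s$ is a binary form of degree $2n$. Choose a generically finite cover $p\colon V\to\tilde Y$, with $V$ smooth and projective, such that this form splits into linear factors over $\mathbb C(V)$. Each factor gives a rational section of the $\mathbb P^1$-bundle of lines in $p^*\mathcal F$. After blowing up $V$ these sections are morphisms. So we get $2n$ flags $\mathcal O_V(M_i)\subset p^*\mathcal F$, with associated divisors $R_i$.

A product of nonzero linear forms is nonzero, so $\mathcal O_V(\sum M_i)$ is a subbundle of $S^{2n}p^*\mathcal F$. Hence $p^*s$ is a nonzero section over $V^\circ$ of the line bundle $\mathcal O_V(\sum M_i+G)\otimes(\det p^*\mathcal F)^{-n}$. Since $B$ is nef and has degree $0$ on the exceptional curves,

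$$0\le\Big(\sum M_i+G-nL\Big)B=GB-\frac12\sum_{i=1}^{2n}R_iB .$$

Thus $R_iB\le B^2$ for some $i$, Q.E.D.

*Proof of Theorem 0.1.* Suppose that (2.1.3) fails, that is, $\Delta<\frac13P^2$. We find a flag for which $P-R$ is big. Then $L-R=(P-R)+N$ is also big, contrary to Corollary 3.3. Recall that, by Riemann–Roch, a $\mathbb Q$-divisor is big if it has positive square and positive intersection with some nef divisor.

Assume first that $P^2>0$. By Lemma 2.2 we can apply Lemma 4.2 to $B=\frac13P$. This gives a flag with $RP\le\frac13P^2$. Then $(P-R)P>0$, and by Lemma 4.1

$$(P-R)^2=P^2-2RP+R^2\ge\tfrac13P^2-\Delta>0 .$$

So $P-R$ is big.

Now assume that $P^2=0$, so that $\Delta<0$. Let $B$ be the pull back of an ample $\mathbb Q$-Cartier divisor on $X$ with $B^2<-\Delta$. Lemma 4.2 gives a flag with $RB\le B^2$. By Lemma 4.1 we have $R^2>B^2>0$, so the Hodge index theorem gives

$$(RB)^2\ge R^2B^2>(B^2)^2 .$$

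Therefore $RB<0$. Hence $-R$ is big, and so is $P-R$.

This proves that $3e_{\rm orb}(X,D)+\frac14N^2\ge(K_X+D)^2$. Since $N^2\le0$, we get $3e_{\rm orb}(X,D)\ge(K_X+D)^2$. If equality holds here then $N^2=0$, so $N=0$ and $K_X+D$ is nef, Q.E.D.
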